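\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congest}{${\mathsf{CONGEST}}$}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\poly}{\operatorname{poly}}

\title{Near-Optimal Dynamic and Distributed\\ Vertex Fault-Tolerant Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to maintain and construct sparse vertex fault-tolerant (VFT) spanners at a cost that does not grow with the number of faults. Every $n$-vertex graph has an $f$-VFT $(2k-1)$-spanner with $O(f^{1-1/k}n^{1+1/k})$ edges, which is optimal under the girth conjecture. So far, this bound has been attained only by sequential greedy algorithms. In dynamic graphs, the known route to stretch $2k-1$ loses a factor of $f$ in both the size and the update time.

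We start with a randomized \congest\ algorithm for unweighted graphs that achieves the optimal expected size in $O(\log n)$ rounds. This answers a question of [Bodwin, Dinitz and Robelle, SODA 2021] for such graphs, and removes the polylogarithmic size overhead of [Parter, STOC 2022]. It also yields $\lambda$-vertex connectivity certificates with $O(\lambda n)$ edges in $O(\log n)$ rounds, for every $\lambda$. For weighted graphs we lose a factor of $O(k^2)$ in the size.

Our main result is a \emph{fully dynamic} algorithm for unweighted graphs. Against an oblivious adversary, it maintains an $f$-VFT $(2k-1)$-spanner of expected size $O(f^{1-1/k}n^{1+1/k}\log n)$ in $O(k\log^3 n)$ expected amortized update time, for all $f$ and $k$.

The algorithms run random-shift clustering inside $\Theta(f)$ random color classes, and let $O(\log n)$ of the classes vote on each remaining edge. One exchange argument, which moves a single vertex into a class, bounds both the number of edges voted in and the number of times that votes change.
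\end{abstract}

\tableofcontents

\section{Introduction and Our Contribution}

A \emph{$(2k-1)$-spanner} of a graph $G$ is a subgraph that stretches no distance by a factor larger than $2k-1$. Spanners often serve as backbones of networks whose nodes may crash. For this reason, Chechik, Langberg, Peleg and Roditty \cite{CLPR10} studied \emph{$f$-vertex fault-tolerant} ($f$-VFT) spanners. These are subgraphs $H$ such that $H\setminus F$ is a $(2k-1)$-spanner of $G\setminus F$ for every set $F$ of at most $f$ vertices. Their size is by now well understood. Bodwin and Patel \cite{BP19} proved that $O(f^{1-1/k}n^{1+1/k})$ edges always suffice, matching a lower bound of Bodwin, Dinitz, Parter and Vassilevska Williams \cite{BDPW18} that assumes the Erd\H{o}s girth conjecture. Bodwin, Dinitz and Robelle \cite{BDR21} achieved this size in polynomial time. These constructions are greedy, and inspect the edges of a fixed graph one after the other.

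Much less is known when the graph is spread over a network, or keeps changing. We begin with the \congest\ model \cite{Pel00}, where vertices have distinct $O(\log n)$-bit IDs and every edge carries $O(\log n)$ bits in each synchronous round. Referring to the distributed and parallel settings, the authors of \cite{BDR21} write:

\begin{quote}\cite{BDR21}
\emph{So there is the obvious question of computing optimal-size fault-tolerant spanners efficiently in these models.}
\end{quote}

Dinitz and Robelle \cite{DR20} came within a $\log n$ factor of the optimal size using unbounded messages. Their \congest\ algorithm takes $\poly(f,\log n)$ rounds and loses a further factor of $f$ in the size. Parter \cite{Par22} gave an $\widetilde O(1)$-round\footnote{The notation $\widetilde O$ suppresses $\poly(\log n)$ factors. ``W.h.p.'' means with probability at least $1-n^{-a}$, for a constant $a$ of our choice. We assume $1\le f\le n$, and that $n,k,f$ are known to all vertices.} algorithm whose size is optimal up to a polylogarithmic factor. In the presentation of \cite[Appendix A]{PPST25}, this factor is $O(k^3\log n)$. We remove it for unweighted graphs.

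\begin{theorem}\label{thm:dist}
There is a randomized $O(\log n)$-round \congest\ algorithm that, given an unweighted graph, outputs a subgraph with $O(f^{1-1/k}n^{1+1/k})$ edges in expectation, which is w.h.p.\ an $f$-VFT $(2k-1)$-spanner. The hidden constants are absolute. On a PRAM, the algorithm takes $\widetilde O(m+n)$ work and $\widetilde O(1)$ depth on $m$-edge graphs.
\end{theorem}

The absence of any factor depending on $k$ matters most for $k=\log n$. As noted in \cite{Par22}, a $(\lambda-1)$-VFT spanner is a \emph{$\lambda$-vertex connectivity certificate}: it is $\lambda$-connected whenever $G$ is. Certificates with at most $\lambda n$ edges always exist \cite{NI92}, and can be found in $\widetilde O(\lambda(D+\sqrt n))$ rounds in networks of diameter $D$ \cite{Thu97}. In $\widetilde O(1)$ rounds, linear size was known for \emph{edge} connectivity \cite{BEG22}, while for vertex connectivity the bound was $\widetilde O(\lambda n)$ \cite{Par22}. Since a $\lambda$-connected graph has at least $\lambda n/2$ edges, we get:

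\begin{corollary}
For every $\lambda$, a $\lambda$-vertex connectivity certificate of expected size $O(\lambda n)$ can be computed w.h.p.\ in $O(\log n)$ \congest\ rounds. This is an expected $O(1)$-approximation for the smallest $\lambda$-connected spanning subgraph.
\end{corollary}

Next, consider a graph that undergoes edge insertions and deletions. Without faults, Baswana, Khurana and Sarkar \cite{BKS12} maintain a $(2k-1)$-spanner of near-optimal size in polylogarithmic amortized time against an oblivious adversary. Forster and Goranci \cite{FG19} improved the bounds to size $O(n^{1+1/k}\log n)$ and time $O(k\log^2 n)$. With faults, one can run these algorithms inside the sampling reduction of Dinitz and Krauthgamer \cite{DK11}. The size is then $\widetilde O(f^{2-1/k}n^{1+1/k})$, and each update affects about $f\log n$ sampled subgraphs.

Dynamic fault-tolerant spanners were proposed as a research direction in \cite{Par22}. Chuzhoy and Parter \cite{CP25} recently gave a deterministic dynamic spanner with size $n^{1+O(1/k)}$, stretch $\poly(k)\cdot 2^{O(1/\delta^6)}$ and worst-case update time $n^{O(\delta)}$, for a range of $k$ and $\delta$, and extended it to tolerate edge faults. We are not aware of any dynamic algorithm with stretch $2k-1$ that has either near-optimal dependence on $f$ in its size, or update time independent of $f$, and is nontrivial in the other measure. Our main theorem provides both.

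\begin{theorem}\label{thm:dyn}
There is a randomized algorithm that maintains a subgraph $H$ of an initially empty unweighted $n$-vertex graph, under edge insertions and deletions chosen by an oblivious adversary, in $O(k\log^3 n)$ expected amortized update time. At any given time, $H$ has $O(f^{1-1/k}n^{1+1/k}\log n)$ edges in expectation, and is w.h.p.\ an $f$-VFT $(2k-1)$-spanner.
\end{theorem}

Thus, tolerating any number of faults costs one logarithmic factor in update time compared with \cite{FG19}. If there are only deletions, the size is optimal (Lemma~\ref{lem:decr}).

Finally, we extend the static result to weighted graphs. There we get optimal size for every fixed stretch. The PRAM bound of \cite{Par22} applies only to unweighted graphs.

\begin{theorem}\label{thm:weighted}
Theorem~\ref{thm:dist} holds for graphs with positive $O(\log n)$-bit edge weights, with expected size $O(k^2f^{1-1/k}n^{1+1/k})$.
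\end{theorem}

\emph{Remark on the Guarantees.} The high-probability event in each theorem covers \emph{all} fault sets at once, so the faults may be chosen after seeing $H$. In fact, every omitted edge has $f+1$ internally disjoint short replacement paths. Hence $H$ also tolerates any mixture of $f$ vertex and edge faults.

\subsection{Our Approach, in a Nutshell}

To omit an edge $(u,v)$ safely, we need $f+1$ disjoint short $u$-$v$ paths. The difficulty is that we may spend only $\widetilde O(1)$ time or bits on this edge, so the paths can never be listed.

\paragraph{Basic Tools: Color Classes and Random Shifts.}
We color the vertices randomly with $K=\Theta(f)$ colors, and look for one path through each color class. Such paths are automatically disjoint. Inside a class $S$ we use random-shift clustering \cite{MPVX15,EN19}, with capped geometric shifts as in \cite{FGV21}. Every vertex of the graph receives a \emph{label} from this clustering, but only the vertices of $S$ pass labels on. An edge therefore works only for the colors of its two endpoints, and all $K$ clusterings together cost about as much as one.

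\paragraph{Warm Up: The Static Construction.}
If $u$ has a neighbor in $S$ with the same label as $v$, we obtain a short $u$-$v$ path through $S$. If this fails in both directions, the edge is \emph{bad} for $S$. We add the edges that are bad for at least half of the first $O(\log n)$ colors. Sampling vertices to obtain fault tolerance goes back to \cite{DK11}. Testing an edge against $O(\log n)$ random vertex sets or random paths appears in \cite{BDR21} and \cite{Par22}, respectively. Our test only compares labels.

The usual analysis of random shifts does not bound the number of bad edges, since it lets the edge $(u,v)$ itself carry $v$'s label to $u$. Instead, we imagine moving $v$ into $S$. This changes only labels that are smaller than $v$'s. So $v$ has no match among the $S$-neighbors of $u$ before the move exactly when its label is \emph{unique} among them after the move. Unique labels are easy to count, and the move changes probabilities by a factor of $K-1$. This reasoning is in the spirit of the sampling lemmas of \cite{KKT95,GW01}.

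\paragraph{Maintaining the Votes.}
Under deletions, random tie-breaking makes each label change only $O(k\log n)$ times in expectation, as in \cite{BKS12,FG19}. This does not yet bound the work. Many neighbors of $u$ outside $S$ may share a label $\ell$, and the votes on all their edges may change whenever $u$ loses or regains an $S$-neighbor with label $\ell$. We apply the same move to the entire deletion sequence. After the move, we are counting changes in uniqueness, and one label change causes at most three of these at $u$.

\subsection{Preliminaries}

Graphs are simple and undirected, and $N(u)$ is the set of neighbors of $u$. We assume $k\le\lceil\log_2 n\rceil$, as larger values improve the size bound by at most a factor of $2$. Fix the constant $a\ge1$ in the error probability, and set
\[
K=4f+12,\qquad R=\min\{K,\lceil 8(a+2)\ln n\rceil\},\qquad q=(K/n)^{1/k},\qquad \sigma=Kn/q .
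\]
Then $\sigma=K^{1-1/k}n^{1+1/k}=O(f^{1-1/k}n^{1+1/k})$. If $K\ge n$, then $G$ has $O(fn)$ edges and we output it. So we assume $q<1$.

\paragraph{Protected Edges.}
A \emph{detour} for an edge $e=(u,v)$ is a $u$-$v$ path other than $e$, with at most $2k-1$ edges, none of them heavier than $e$. A subgraph $H$ \emph{protects} $e$ if it contains $e$, or contains $f+1$ internally vertex-disjoint detours for $e$.

\begin{observation}\label{obs:protect}
If $H\subseteq G$ protects every edge of $G$, then it is an $f$-VFT $(2k-1)$-spanner.
\end{observation}
\begin{proof}
Let $|F|\le f$. Each edge of a shortest path in $G\setminus F$ either lies in $H$, or has a detour in $H$ that avoids $F$.
\end{proof}

\paragraph{Shifts.}
Each vertex $v$ independently draws a \emph{shift} $\delta_v\in\{0,\dots,k-1\}$, with $\Pr[\delta_v\ge j]=q^j$ for $0\le j\le k-1$. By checking the cases $j<0$, $0\le j\le k-2$ and $j\ge k-1$, we see that every integer $j$ satisfies
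\begin{equation}\label{eq:shift}
\Pr[\delta_v\ge j]\le q^{-1}\Pr[\delta_v\ge j+1]+q^{k-1}.
\end{equation}

\paragraph{Random Classes.}
A \emph{random class} is a set $S$ containing each vertex independently with probability $1/K$. For $v\notin A$, the outcome $S=A$ is $K-1$ times as likely as $S=A\cup\{v\}$. Hence, for every function $X$ and vertex $v$,
\begin{equation}\label{eq:exchange}
\Ex\big[\mathbf 1_{v\notin S}\cdot X(S\cup\{v\})\big]=(K-1)\cdot\Ex\big[\mathbf 1_{v\in S}\cdot X(S)\big].
\end{equation}
We also use Hoeffding's bound for sampling without replacement.

\begin{lemma}[\cite{Hoe63}]\label{lem:hoeffding}
Draw $R$ items uniformly without replacement from a list of zeros and ones with mean $\mu$. For $t>0$, the sample mean is at most $\mu-t$ with probability at most $e^{-2Rt^2}$.
\end{lemma}

\section{Voting Over Color Classes}\label{sec:vote}

This section reduces all our constructions to a task about a single class.

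\begin{definition}[Class Rules]
A \emph{class rule} takes a set $S\subseteq V$ and auxiliary randomness $\omega$, and returns edge sets $H_S$ and $B_S$. We require that every edge outside $B_S$ with no endpoint in $S$ has a detour in $H_S$ whose internal vertices lie in $S$. The set $B_S$ of \emph{bad} edges must be determined by $G$, $S$ and $\omega$. Ties in the choice of $H_S$ may be broken arbitrarily.
\end{definition}

Given a class rule, let each vertex choose a color from $\{1,\dots,K\}$ uniformly, independently of the other vertices and of $\omega$. Let $S_c$ be the set of vertices of color $c$, so that each $S_c$ is a random class. Using the same $\omega$ for all colors, we output
\begin{equation}\label{eq:output}
H=\bigcup_{c=1}^K H_{S_c}\ \cup\ \big\{e \;:\; e\in B_{S_c}\text{ for at least $R/2$ colors } c\le R\big\}.
\end{equation}

\begin{lemma}\label{lem:vote}
W.h.p., $H$ protects all edges of $G$. If $\Ex|H_S|\le h$ and $\Ex|B_S|\le b$ for a random class $S$, then $\Ex|H|\le Kh+2b$.
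\end{lemma}
\begin{proof}
The last set in \eqref{eq:output} has at most $(2/R)\sum_{c\le R}|B_{S_c}|$ edges, which gives the size bound.

Fix an edge $e$, and call it \emph{weak} if it is bad for more than $3K/4$ of the $K$ colors. If $e$ is not weak, then at least $K/4-2=f+1$ colors are not bad for $e$ and differ from the colors of its endpoints. Each of them provides a detour through its own class, so $e$ is protected.

It remains to bound the probability that $e$ is weak and is not voted in. This cannot happen if $R=K$. Otherwise, rename the colors by an independent uniformly random permutation. This preserves the joint distribution of the coloring and $\omega$, and does not affect whether $e$ is weak. Conditioned on $\omega$ and on the original coloring, the first $R$ classes are now a uniform sample without replacement. By Lemma~\ref{lem:hoeffding} with $t=1/4$, a weak edge is bad for fewer than $R/2$ of them with probability at most $e^{-R/8}\le n^{-a-2}$. A union bound over the edges completes the proof.
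\end{proof}

\section{Optimal-Size Spanners of Unweighted Graphs}\label{sec:static}

We now give a class rule for unweighted graphs and prove Theorem~\ref{thm:dist}. Besides its shift, each vertex $v$ has a \emph{rank} $\rho_v\in(0,1)$, and we write $x_v=\delta_v+\rho_v$. Throughout this section the ranks are arbitrary, fixed and distinct.

\paragraph{Step 1: Computing Labels.}
An \emph{$S$-walk} is a walk in $G$ all of whose vertices, except possibly the last, lie in $S$. In particular, a single vertex is an $S$-walk. The \emph{value} of a walk with $d$ edges that starts at $z$ is $x_z-d$. The \emph{label} $\phi_S(v)$ of a vertex $v\in V$ is the largest value of an $S$-walk ending at $v$. By considering the last edge of the walk,
\begin{equation}\label{eq:rec}
\phi_S(v)=\max\Big\{x_v,\ \max_{w\in N(v)\cap S}\phi_S(w)-1\Big\}.
\end{equation}
All labels lie in $(0,k)$. An optimal walk is therefore a path with at most $k-1$ edges. Its first vertex is identified by the fractional part of the label.

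\paragraph{Step 2: Selecting Edges.}
For every $u\in V$, define
\[
\Lambda_S(u)=\{\phi_S(w) \;:\; w\in N(u)\cap S,\ \phi_S(w)\ge\phi_S(u)\}.
\]
For each $\ell\in\Lambda_S(u)$, the vertex $u$ adds to $H_S$ one edge to a neighbor in $S$ with label $\ell$. An edge $(u,v)$ belongs to $B_S$ if
\[
u,v\notin S,\qquad \phi_S(v)\notin\Lambda_S(u)\qquad\text{and}\qquad \phi_S(u)\notin\Lambda_S(v).
\]

\begin{lemma}\label{lem:rule}
Steps 1 and 2 define a class rule.
\end{lemma}
\begin{proof}
Consider any vertex $y$ with $\phi_S(y)\ne x_y$. By \eqref{eq:rec} we have $\phi_S(y)+1\in\Lambda_S(y)$, so $H_S$ joins $y$ to a vertex of $S$ whose label is larger by one. Following such edges from any vertex $y$, we reach a vertex $z$ with $\phi_S(z)=x_z$ within $k-1$ steps. All visited vertices after $y$ lie in $S$. The vertex $z$ depends only on $\phi_S(y)$, since $\rho_z$ is its fractional part.

Now let $(u,v)\notin B_S$ be an edge with $u,v\notin S$, and say $\phi_S(v)\in\Lambda_S(u)$. Then $H_S$ has an edge $(u,w)$ with $w\in S$ and $\phi_S(w)=\phi_S(v)$. The walks from $w$ and from $v$ reach the same $z$, and $z\in S$ because $w\in S$. Together with $(u,w)$ they form a $u$-$v$ walk with at most $2k-1$ edges. Its internal vertices lie in $S$, so it does not use the edge $(u,v)$, and it contains the required detour.
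\end{proof}

The next bound adapts the standard analysis of random shifts \cite{EN19,FGV21}.

\begin{lemma}\label{lem:window}
For a random class $S$ and every vertex $u$, we have $\Ex|\Lambda_S(u)|\le 4/q$.
\end{lemma}
\begin{proof}
Fix $S$. Let $Z\subseteq S\cup\{u\}$ be the set of vertices that have an $S$-walk to $u$. For $z\in Z$, let $d_z$ be the minimum length of such a walk, and let $y_z=x_z-d_z$. The $y_z$ are distinct, and their maximum is $\phi_S(u)$. Let $W$ be the number of $z\in Z$ with $y_z\ge\phi_S(u)-1$.

Let $\ell=\phi_S(w)\in\Lambda_S(u)$ with $w\in N(u)\cap S$, and let $\rho_z$ be the fractional part of $\ell$. Extending an optimal walk to $w$ by the edge $(w,u)$ shows that $y_z\ge\ell-1\ge\phi_S(u)-1$. Also, $\ell\in[\phi_S(u),\phi_S(u)+1]$ by \eqref{eq:rec}. Only the two ends of this interval share a fractional part, so $|\Lambda_S(u)|\le W+1$.

If $|Z|=1$ then $W=1$. Otherwise, fix $z\in Z$ and condition on all other shifts. Let $M=\max_{z'\ne z}y_{z'}$, and let $j$ be the least integer with $j+\rho_z-d_z\ge M-1$. Then $z$ is counted in $W$ iff $\delta_z\ge j$, and $y_z$ is the maximum iff $\delta_z\ge j+1$. Exactly one $z$ attains the maximum. Summing \eqref{eq:shift} over $Z$ thus gives $\Ex W\le 1/q+(|S|+1)q^{k-1}$. Finally, $\Ex|S|=n/K=q^{-k}$, so $\Ex|\Lambda_S(u)|\le 2+2/q\le4/q$.
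\end{proof}

\subsection{Counting Bad Edges}

The following two notions are used both here and in the dynamic algorithm.

\begin{definition}[Lonely and Unique Neighbors]
Let $v\in N(u)$, and suppose that no vertex of $(N(u)\cap S)\setminus\{v\}$ has label $\phi_S(v)$. We call $v$ \emph{$S$-lonely at $u$} if $v\notin S$, and \emph{$S$-unique at $u$} if $v\in S$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $v\notin S$, $S'=S\cup\{v\}$ and $\ell=\phi_S(v)$. Then $\phi_{S'}(v)=\ell$, and every vertex $y$ satisfies
\[
\phi_S(y)\le\phi_{S'}(y)\le\max\{\phi_S(y),\ \ell-1\}.
\]
Consequently, for every $u\in N(v)$, the vertex $v$ is $S$-lonely at $u$ iff it is $S'$-unique at $u$.
\end{lemma}
\begin{proof}
Every $S$-walk is an $S'$-walk, which gives the left inequality. An optimal $S'$-walk to $v$ is a path, so it visits $v$ only at its end and is an $S$-walk. Hence $\phi_{S'}(v)=\ell$. An optimal $S'$-walk to $y$ is either an $S$-walk, or visits $v$ before its last vertex. In the second case its value is at most $\ell-1$. This gives the right inequality. The two inequalities imply that $\phi_S(y)=\ell$ iff $\phi_{S'}(y)=\ell$, and the last statement follows.
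\end{proof}

\begin{lemma}\label{lem:bad}
For a random class $S$, we have $\Ex|B_S|\le4\sigma$.
\end{lemma}
\begin{proof}
Fix the shifts. For a set $A$ and $v\in N(u)\cap A$, let $X_{u,v}(A)=1$ if $v$ is $A$-unique at $u$ and $\phi_A(v)\ge\phi_A(u)$. Let $X_{u,v}(A)=0$ otherwise. For fixed $u$, the vertices $v$ with $X_{u,v}(A)=1$ have distinct labels, all in $\Lambda_A(u)$. Thus
\[
\sum_{v\in N(u)\cap A}X_{u,v}(A)\le|\Lambda_A(u)|.
\]
Take a bad edge, and name its endpoints so that $\phi_S(v)\ge\phi_S(u)$. As $\phi_S(v)\notin\Lambda_S(u)$, the vertex $v$ is $S$-lonely at $u$. By Lemma~\ref{lem:stable}, $X_{u,v}(S\cup\{v\})=1$. Applying \eqref{eq:exchange} to each ordered pair,
\[
\Ex_S|B_S|\le\sum_u\sum_{v\in N(u)}\Ex_S\big[\mathbf 1_{v\notin S}\,X_{u,v}(S\cup\{v\})\big]\le(K-1)\sum_u\Ex_S|\Lambda_S(u)|.
\]
Averaging over the shifts and using Lemma~\ref{lem:window} gives $\Ex|B_S|\le 4Kn/q=4\sigma$.
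\end{proof}

Lemma~\ref{lem:window} also gives $\Ex|H_S|\le4n/q$. Combining Lemmas~\ref{lem:vote}, \ref{lem:rule} and \ref{lem:bad}, we obtain:

\begin{corollary}\label{cor:static}
With this class rule, the subgraph $H$ of \eqref{eq:output} has at most $12\sigma$ edges in expectation, and w.h.p.\ protects all edges of $G$.
\end{corollary}

\subsection{Distributed and Parallel Implementation}

From now on, write $\phi_c$ and $\Lambda_c$ for $\phi_{S_c}$ and $\Lambda_{S_c}$.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
By Corollary~\ref{cor:static} and Observation~\ref{obs:protect}, it suffices to compute $H$. We use scaled IDs as ranks, so a label takes $O(\log n)$ bits. Each vertex draws its color and shift, and announces its color.

Each vertex $w$ keeps an estimate of its label \emph{for its own color}, initially $x_w$. For $k$ rounds, it sends this estimate to all its neighbors and updates it by \eqref{eq:rec}. Optimal walks have at most $k-1$ edges, so the values sent in the last round are exact. Every vertex $u$ now computes $\phi_c(u)$ and $\Lambda_c(u)$ for all $K$ colors locally, and selects its edges in each $H_{S_c}$.

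In $R$ more rounds, neighbors exchange their labels for the colors $1,\dots,R$. Finally, $u$ tells each neighbor $v$ whether it selected $(u,v)$, and for which $c\le R$ it found $\phi_c(v)\in\Lambda_c(u)$. This is a message of $R+1$ bits, after which both endpoints know whether $(u,v)\in H$. The total is $k+R+O(1)=O(\log n)$ rounds.

On a PRAM, we output $G$ if $m\le\sigma$. Otherwise $nK<m$, so we can afford a table of all labels. Sort each adjacency list by color. Each of the $k$ iterations is then a segmented maximum computation. One more sort produces the sets $\Lambda_c(u)$, and the votes on an edge take $O(R)$ binary searches. All of this takes $\widetilde O(m+n)$ work and $\widetilde O(1)$ depth.
\end{proof}

\section{Dynamic Graphs}\label{sec:dyn}

We first handle deletions, and then support insertions by a standard reduction.

\subsection{The Decremental Algorithm}\label{sec:decr}

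\begin{lemma}\label{lem:decr}
Let $G$ be an unweighted graph with $m$ edges, undergoing a fixed sequence of edge deletions that is revealed online. One can maintain $H\subseteq G$ in $O((m+nK)\,k\log^2n)$ expected total time. At any given time, $H$ has at most $12\sigma$ edges in expectation, and w.h.p.\ protects all current edges.
\end{lemma}

The colors and shifts are drawn once, at the start. We also draw an independent uniformly random ordering of the vertices, and use the ranks $1/(n+1),\dots,n/(n+1)$ in this order. The algorithm maintains the subgraph \eqref{eq:output} of the current graph. The deletions do not depend on our random choices, so Corollary~\ref{cor:static} applies at any given time, and only the running time needs proof.

Below, $\deg(v)$ is the \emph{initial} degree of $v$, and $L=k(1+\ln n)$. Each deletion is processed in three steps. The proofs of the first two claims are in Section~\ref{sec:details}.

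\paragraph{Step 1: Updating the Labels.}
We compute all the new labels $\phi_c(v)$, and list those that have changed.

\begin{claim}\label{cl:labels}
For every fixed choice of colors and shifts, each label $\phi_c(v)$ changes at most $L$ times in expectation over the ranks. Step 1 takes $O((m+nK)\,k\log^2n)$ expected total time.
\end{claim}

\paragraph{Step 2: Updating the Selected Edges.}
Each vertex $u$ keeps one selected edge for every color $c$ and label in $\Lambda_c(u)$.

\begin{claim}\label{cl:selected}
The sets $H_{S_1},\dots,H_{S_K}$ can be maintained in $O((m+nK)\,k\log^2n)$ expected total time.
\end{claim}

\paragraph{Step 3: Updating the Votes.}
This step is performed separately for each color $c\le R$. Every vertex $u$ has a hash table indexed by labels. Its entry for $\ell$ contains:
\begin{itemize}
\item the number $I(u,\ell)$ of current neighbors $w\in S_c$ with $\phi_c(w)=\ell$;
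\item a doubly linked list $Q(u,\ell)$ of the current neighbors $v\notin S_c$ with $\phi_c(v)=\ell$.
\end{itemize}
Note that $\phi_c(v)\in\Lambda_c(u)$ iff $\phi_c(v)\ge\phi_c(u)$ and $I(u,\phi_c(v))>0$. So we can \emph{test} whether an edge is bad for $S_c$ in expected constant time. Each edge stores its $R$ votes and their sum. Once Step 1 is complete, we do the following.
\begin{enumerate}
\item[(a)] Remove the deleted edge from the tables. For each $v$ whose label changed, move $v$ to its new entry in the table of each neighbor. Record the old counter of every entry touched.
\item[(b)] Retest all edges incident to vertices whose labels changed.
\item[(c)] For each touched entry $(u,\ell)$ such that exactly one of the old and new counters is zero, retest the edges $(u,v)$ with $v\in Q(u,\ell)$.
\end{enumerate}
The vote on $(u,v)$ depends only on the two labels, and on whether $I(u,\phi_c(v))$ and $I(v,\phi_c(u))$ are zero. Hence, all votes are correct after (c).

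By Claim~\ref{cl:labels}, the initialization and operations (a) and (b) take $O(n+mL)$ expected total time per color. In (c), if the label of $v$ has just changed, we charge the test to the corresponding move in (a). Every other test in (c) corresponds to a \emph{flip}. This is an ordered pair $(u,v)$ together with a deletion, where $v\notin S_c$, the edge $(u,v)$ survives the deletion, and $v$ is $S_c$-lonely at $u$ either before or after the deletion, but not both. One deletion can cause many flips, but their total is small.

\begin{claim}\label{cl:flips}
For each color $c$, the expected total number of flips is at most $6m(L+1)$.
\end{claim}
\begin{proof}
Let $S=S_c$, and let $N_0(u)$ be the initial neighborhood of $u$. Fix the shifts and ranks. For a set $A$ and $v\in N_0(u)\cap A$, let $X_{u,v}(A)$ be the number of deletions that the edge $(u,v)$ survives and that change whether $v$ is $A$-unique at $u$.

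Apply Lemma~\ref{lem:stable} to each graph in the deletion sequence. It shows that, for $v\notin S$, the number of flips of $(u,v)$ is exactly $X_{u,v}(S\cup\{v\})$. By \eqref{eq:exchange}, and after averaging over shifts and ranks, the expected number of flips is
\begin{equation}\label{eq:flips}
(K-1)\sum_u\Ex\Big[\sum_{v\in N_0(u)\cap S}X_{u,v}(S)\Big].
\end{equation}

Now fix $u$ and $S$, and group the current neighbors of $u$ in $S$ by their labels. A neighbor is unique iff it is alone in its group. Suppose that in some deletion exactly $t$ of these neighbors \emph{move}, that is, change their label or cease to be adjacent to $u$. At most $2t$ groups gain or lose a member. Consider a neighbor that does not move but whose uniqueness changes. It belongs to one of these groups, and is alone there either before or after the deletion. So it is the only member of that group that does not move. It follows that at most $t+2t$ neighbors change their uniqueness.

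Each neighbor ceases to be adjacent to $u$ at most once. Given the colors and shifts, it changes its label at most $L$ times in expectation, by Claim~\ref{cl:labels}. The expectation in \eqref{eq:flips} is therefore at most
\[
3(L+1)\cdot\Ex|N_0(u)\cap S|=3(L+1)\deg(u)/K .
\]
Summing over $u$ proves the claim.
\end{proof}

Step 3 thus takes $O(R(n+mL))=O((m+n)\,k\log^2n)$ expected total time. Each edge counts how many times it is currently selected, so we can decide its membership in $H$ whenever this count or one of its votes changes. This completes the proof of Lemma~\ref{lem:decr}.

\subsection{Supporting Insertions}

We use the binary-counter reduction of \cite{BKS12}. It applies because an edge that is protected by a subgraph remains protected when more edges are added.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Let $b=Kn$ and $J=\lceil\log_2n\rceil$. We partition the current edges into sets $E_0,\dots,E_J$. For each $i\ge1$ with $E_i\neq\emptyset$, an instance of Lemma~\ref{lem:decr} runs on $(V,E_i)$. The output $H$ is the union of $E_0$ and the outputs of these instances.

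A deleted edge is removed from the set that contains it. An inserted edge joins $E_0$. After insertion number $sb$, for $s=1,2,\dots$, let $i$ be the largest index in $\{1,\dots,J\}$ such that $2^{i-1}$ divides $s$. We move all edges of $E_0,\dots,E_{i-1}$ into $E_i$, discard the instances $1,\dots,i$, and start a new instance on $(V,E_i)$ with fresh randomness.

The partition depends only on the update sequence, so each instance receives a fixed graph and a fixed sequence of deletions. By Lemma~\ref{lem:decr} and a union bound, w.h.p.\ all current edges are protected at any given time. The expected size is at most $b+12\sigma J=O(\sigma\log n)$.

When instance $i$ starts, it has at most $2^{i-1}b$ edges. For $i<J$, this is because $E_0,\dots,E_i$ were all empty $2^{i-1}b$ insertions earlier. For $i=J$, it follows from $2^{J-1}b\ge n^2/2$. Since $b=nK$, the entire run of this instance takes $O(2^{i}b\,k\log^2n)$ expected time. It is started only when the number of insertions is a positive multiple of $2^{i-1}b$. Each of the $J$ indices therefore costs $O(k\log^2n)$ expected time per insertion, for a total of $O(k\log^3n)$.
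\end{proof}

\subsection{Implementation Details for Section~\ref{sec:decr}}\label{sec:details}

\begin{proof}[Proof of Claim~\ref{cl:labels}]
For $0\le j\le k$, let $A_{c,j}(v)$ be the set of vertices $z$ that have an $S_c$-walk to $v$ with at most $\delta_z-j$ edges. Let $r_{c,j}(v)$ be the largest rank in this set, or $0$ if it is empty. Then $r_{c,k}(v)=0$, and for $j<k$,
\begin{equation}\label{eq:levels}
r_{c,j}(v)=\max\Big\{\rho_v\cdot\mathbf 1_{\delta_v\ge j},\ \max_{w\in N(v)\cap S_c}r_{c,j+1}(w)\Big\}.
\end{equation}
Moreover, $\phi_c(v)=j+r_{c,j}(v)$ for the largest $j$ with $r_{c,j}(v)>0$.

Fix the colors and shifts. The set $A_{c,j}(v)$ only shrinks, and its evolution does not depend on the ranks. List its initial elements in the order in which they leave. Break ties independently of the ranks, and put last those that never leave. The value $r_{c,j}(v)$ changes only when an element leaves whose rank exceeds that of all later elements. The $i$-th element from the end has this property with probability $1/i$. So $r_{c,j}(v)$ changes at most $1+\ln n$ times in expectation, and $\phi_c(v)$ changes at most $L$ times in expectation.

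For every $v$, $c$ and $j<k$, we store the vertices $w\in N(v)\cap S_c$ in a max-heap with keys $r_{c,j+1}(w)$. Initializing all values and heaps takes $O((m+nK)k)$ time. When an edge is deleted, we remove each endpoint from the $k$ relevant heaps of the other. Then, for $j=k-1,\dots,0$, we evaluate \eqref{eq:levels} for those pairs $(v,c)$ whose heap at level $j$ was touched. If $r_{c,j}(v)$ has changed, $v\in S_c$ and $j\ge1$, we update the key of $v$ at level $j-1$ at each of its neighbors. Each value is evaluated only after its inputs are final, so only actual changes are propagated.

A vertex propagates changes only for its own color. The heap operations thus take expected time
\[
O\Big(mk\log n+\sum_v\deg(v)\,L\log n\Big)=O(mk\log^2n).
\]
Recomputing $\phi_c(v)$ after a change in some $r_{c,j}(v)$ takes $O(k)$ time. In expectation this adds $O(nKLk)=O(nKk\log^2n)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:selected}]
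For every $u$ and $c$, keep a balanced search tree on the labels of the vertices in $N(u)\cap S_c$. Each label has a doubly linked list of the neighbors that carry it. The vertex $u$ selects the edge to the head of each list whose label is at least $\phi_c(u)$.

When a neighbor is removed, or changes its label in its own color, we update the tree and $O(1)$ selected edges in $O(\log n)$ time. When $\phi_c(u)$ changes, we traverse the tree in $O(1+|N(u)\cap S_c|)$ time. Given the colors and shifts, Claim~\ref{cl:labels} bounds the expected total costs of these operations by $O(mL\log n)$ and $O((nK+m)L)$, respectively.
\end{proof}

\section{Weighted Graphs}\label{sec:weighted}

Let $\wt(e)>0$ be the weight of an edge $e$. We give a class rule based on the clustering of Baswana and Sen \cite{BS07}. In that clustering, moving one vertex into the class could change the clusters we wish to compare it with. We prevent this by assigning each level of the clustering its own part of the class. In addition to its shift, every vertex independently picks a uniform \emph{layer} in $\{0,\dots,k-1\}$. Let $S^i$ be the set of vertices of $S$ in layer $i$.

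\paragraph{Step 1: Scanning the Layers.}
For each level $i$, a vertex $v$ has a \emph{threshold} $t_i(v)$. If it is finite, $v$ also has a \emph{center} $z_i(v)$. Initially, $t_0(v)=0$ and $z_0(v)=v$.

For $i=0,\dots,k-1$, every vertex $u$ performs \emph{scan $i$}. It orders its neighbors $w$ with $t_i(w)<\infty$ by
\[
\key_i(u,w)=\max\{\wt(u,w),\ t_i(w)\},
\]
breaking ties by ID. It then visits, in this order, those that lie in $S^i$. It adds $(u,w)$ to $H_S$ if $z_i(w)$ has not appeared earlier in this scan. It stops right after visiting the first $w$ whose center has shift at least $i+1$, and sets
\[
z_{i+1}(u)=z_i(w),\qquad t_{i+1}(u)=\key_i(u,w).
\]
The edge to this last $w$ is added, since its center is new. If there is no such $w$, then $t_{i+1}(u)=\infty$. In particular, $t_k(u)=\infty$.

By induction, if $t_i(v)<\infty$ then $z_i(v)$ has shift at least $i$, and $H_S$ contains a walk with $i$ edges from $v$ to $z_i(v)$. Its edges weigh at most $t_i(v)$, and its vertices after $v$ lie in $S^{i-1},\dots,S^0$, in this order.

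\paragraph{Step 2: Identifying Bad Edges.}
Let $e=(u,v)$ be an edge with $u,v\notin S$. Its \emph{level} is the largest $i$ with $t_i(u),t_i(v)\le\wt(e)$. We say that $e$ is \emph{covered at $u$} if, in scan $i$, the vertex $u$ added an edge $(u,w)$ with $z_i(w)=z_i(v)$ and $\key_i(u,w)\le\wt(e)$. The set $B_S$ consists of those edges with no endpoint in $S$ that are covered at neither endpoint.

If $e$ is covered at $u$, then $(u,w)$ and the walks from $w$ and $v$ to their common center form a $u$-$v$ walk in $H_S$. It has at most $2i+1\le2k-1$ edges, none heavier than $e$, and its internal vertices lie in $S$. So this is a class rule.

\begin{lemma}\label{lem:weighted}
For a random class $S$, we have $\Ex|H_S|\le kn/q$ and $\Ex|B_S|\le k^2\sigma$.
\end{lemma}
\begin{proof}
Let $a_i(u)$ be the number of edges added by $u$ in scan $i$. We first show that $\Ex\,a_i(u)\le1/q$, which gives the bound on $H_S$.

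For $i\le k-2$, condition on $S$, on the layers, and on $\min\{\delta_z,i\}$ for all $z$. This determines all level-$i$ centers and thresholds, and hence the order of the scan. Each distinct center in this order has shift at least $i$. Independently of the others, it has shift at least $i+1$ with probability $q$. So the scan meets at most $1/q$ distinct centers in expectation. For $i=k-1$, every center met lies in $S^0$ and has shift $k-1$. The expected number of such vertices is $q^{k-1}n/(kK)\le1/q$.

We turn to $B_S$. For a neighbor $v$ of $u$, let $Y_i(u,v)$ be the event that:
\begin{itemize}
\item $t_i(v)<\infty$ and $v\notin S^0\cup\dots\cup S^{i-1}$; and
\item no $w\in S^i$ that precedes $v$ in the level-$i$ order of $u$ has $z_i(w)=z_i(v)$, or has a center of shift at least $i+1$.
\end{itemize}
Let $e$ be a bad edge of level $i$. By the maximality of $i$, we can write $e=(u,v)$ with $t_{i+1}(u)>\wt(e)$. We claim that $Y_i(u,v)$ holds. The first item is immediate. Every $w\in S^i$ that precedes $v$ has key at most $\key_i(u,v)=\wt(e)<t_{i+1}(u)$. So the scan visits $w$ and does not stop there. If $z_i(w)=z_i(v)$, then the first visited vertex with this center would make $e$ covered at $u$. This proves the second item.

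Now condition on all shifts and on $S^0,\dots,S^{i-1}$. This determines the level-$i$ centers, thresholds and orders. Each vertex outside these sets belongs to $S^i$ independently, with probability at least $1/(kK)$. The event $Y_i(u,v)$ does not depend on whether $v\in S^i$. If it holds and $v\in S^i$, then $u$ adds $(u,v)$ in scan $i$. Therefore,
\[
\Pr[Y_i(u,v)]\le kK\cdot\Pr[\text{$u$ adds $(u,v)$ in scan $i$}].
\]
Summing over $i$, $u$ and $v$ gives $\Ex|B_S|\le kK\sum_{i,u}\Ex\,a_i(u)\le k^2Kn/q=k^2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By Lemmas~\ref{lem:vote} and \ref{lem:weighted}, the subgraph \eqref{eq:output} has at most $3k^2\sigma$ edges in expectation, and w.h.p.\ protects all edges.

To compute it, neighbors first exchange their colors. In phase $i=0,\dots,k-1$, each vertex $w$ of layer $i$ sends its neighbors $t_i(w)$, $z_i(w)$ and the shift of $z_i(w)$, all taken for its own color. Every vertex can then perform scan $i$ for all $K$ colors locally. Next, for each $c\le R$, the endpoints of an edge $e$ exchange $k$ bits that indicate which of their thresholds are at most $\wt(e)$. This determines the level of $e$. They then exchange their centers at that level, and tell each other whether $e$ is covered. Finally, they report the edges added in their scans. Each phase and each color takes $O(1)$ rounds, for a total of $O(k+R)=O(\log n)$.

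On a PRAM, we again assume $m>\sigma\geq nK$. Scan $i$ is performed for all vertices and colors together, by sorting and segmented prefix computations. Each vote takes $O(k)$ comparisons and two binary searches. The work is $\widetilde O(m+n)$ and the depth is $\widetilde O(1)$.
\end{proof}

\section{Conclusion}

We have shown that vertex fault-tolerant spanners of near-optimal size can be maintained in polylogarithmic time per update, regardless of the number of faults. For unweighted graphs, optimal size is achievable in $O(\log n)$ \congest\ rounds. Our algorithms are Monte Carlo, our size bounds hold in expectation, and the dynamic bounds are amortized and assume an oblivious adversary. It remains open whether the same stretch and dependence on $f$ are possible with worst-case update time, or against an adaptive adversary. We also do not know how to derandomize the vote without examining all $\Theta(f)$ colors of each edge.

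\end{document}
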